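# The order types of the supports of roots of polynomials over $p$-adic Hahn series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yuan proved that the support of a $\mathbf Q_p$-algebraic $p$-adic Hahn series is finite or has order type $\omega$ or $\omega^\omega$. We solve the same problem for polynomials whose coefficients are arbitrary $p$-adic Hahn series. If all bounded truncations of the coefficients of a monic polynomial have order type less than $\omega^\delta$, then each root has order type at most $\omega^\delta$ or exactly $\omega^{\delta\omega}$. We list the ordinals that occur for every $\delta$, in both the monic and the non-monic case. We also show that the series with real exponents and order type less than $\omega^\omega$ form a polynomial ring over a field, and we deduce a criterion for algebraic independence.

## 1. Introduction

### 1.1. Notations and conventions

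Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$, with ring of Witt vectors $W$. Let $\mathbf L=W((p^{\mathbf R}))$ be the field of **$p$-adic Hahn series**
$$f=\sum_{x\in\mathbf R}[f_x]p^x,$$
where the **digits** $f_x$ lie in $k$ and $\operatorname{Supp}(f)=\{x: f_x\ne0\}$ is well-ordered. Its valuation is $v(f)=\min\operatorname{Supp}(f)$. The series with rational exponents and digits in $\overline{\mathbf F}_p$ form a subfield $\mathbf L_p$. Both fields are complete and algebraically closed [Poo93]. We write $f_{\le B}$ and $f_{<B}$ for the truncations of $f$, and $\operatorname{ot}(f)$ for the order type of its support.

All ordinals denoted by letters are countable. Their sums, products and powers are the usual ones, and $\oplus$ is the natural sum. An ordinal is a **multiple of $\omega^j$** if all exponents in its Cantor normal form are at least $j$; this includes $0$. Put
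$$\mathbf M_\delta=\{f\in\mathbf L:\ \operatorname{ot}(f_{\le B})<\omega^\delta\text{ for every }B\in\mathbf R\}.$$
Thus $f\in\mathbf M_\delta$ if and only if either $\operatorname{ot}(f)<\omega^\delta$, or $\operatorname{ot}(f)=\omega^\delta$ and the support is unbounded. We have $\mathbf M_0=0$ and $\mathbf Q_p\subset\mathbf M_1$, and every series lies in some $\mathbf M_\delta$.

### 1.2. Order types of the supports of roots

The problem of finding the order types of $p$-adic algebraic numbers goes back to Lampert [Lam86]. Kedlaya obtained the bound $\omega^\omega$ and suggested that nothing occurs strictly between $\omega$ and $\omega^\omega$ (cf. [Ked01, Section 4]). After partial results in [WY25] and [WY26a], Wang and Yuan proved this in [WY26b]. Their proof uses the recurrences, due to Kedlaya, that the digits of an algebraic number satisfy. General Hahn series satisfy no such recurrences. Our main result shows that the gap is nevertheless present for arbitrary coefficients.

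**Theorem A** (cf. Section 4.1). *Let $\delta\ge1$ be an ordinal and let $P$ be a nonzero polynomial with coefficients in $\mathbf M_\delta$. Assume that $P$ is monic, or that $\delta=\omega^em$ for an ordinal $e$ and an integer $m\geq1$. If $f\in\mathbf L$ is a root of $P$, then either*

1. *$f\in\mathbf M_\delta$, and in particular $\operatorname{ot}(f)\le\omega^\delta$; or*
2. *$\operatorname{ot}(f)=\omega^{\delta\omega}$, and the support of $f$ is unbounded.*

The main theorem of [WY26b] is the case $\delta=1$, $P\in\mathbf Q_p[X]$. For any finite $\delta$, no root has order type strictly between $\omega^\delta$ and $\omega^\omega$. For $\delta=\omega+1$ and $P$ monic, the gap runs from $\omega^{\omega+1}$ to $\omega^{\omega^2}$.

The next theorem shows that Theorem A is optimal, and it covers the remaining non-monic polynomials. Let $\delta^*$ be the least ordinal of the form $\omega^em$ with $\delta^*\geq\delta$.

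**Theorem B** (cf. Section 4.2). *Let $\delta\geq 1$. The set of order types of roots of monic polynomials with coefficients in $\mathbf M_\delta$ is*
$$\begin{cases}[0,\omega^\delta]&\text{if }\delta=\omega^e\text{ with }e\ge1,\\ [0,\omega^\delta]\cup\{\omega^{\delta\omega}\}&\text{otherwise.}\end{cases}$$
*For arbitrary nonzero polynomials with coefficients in $\mathbf M_\delta$, the set is given by the same formula with $\delta^*$ in place of $\delta$. Both assertions also hold with $\mathbf M_\delta\cap\mathbf L_p$ in place of $\mathbf M_\delta$.*

The proof also determines the ring formed by the series that are shorter than those in the second alternative.

**Theorem C** (cf. Section 4.3). *For every ordinal $e$, the set $\{f\in\mathbf L:\operatorname{ot}(f)<\omega^{\omega^{e+1}}\}$ is a polynomial ring over the field $\mathbf M_{\omega^e}$. Consequently, for monic $P$, the first alternative of Theorem A holds if and only if $f$ is a quotient of two series of order type less than $\omega^{\delta\omega}$.*

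Real exponents are used in the first assertion of Theorem C, and we do not claim its analogue for $\mathbf L_p$.

The main tool is a product formula for order types (Proposition 3.1). For series with bounded support over a field of characteristic zero, L'Innocente and Mantova [LM24] proved that the leading Cantor exponent of the order type of a product is the natural sum of those of the factors. They build on work of Berarducci [Ber00], whose germs and convolution formula we use. Knight and Lange [KL21] bounded the order types of roots in Hahn fields of equal characteristic zero. These results do not apply to $\mathbf L$, where carrying produces unbounded supports and the digits have characteristic $p$. In equal characteristic $p$ the gap does not exist, as an example in the introduction of [WY26b] shows.

### 1.3. Application

The series $\sum_{i\ge1}p^{-1/p^i}$ is transcendental over $\mathbf Q_p$ by [WY25]. Theorem C extends this to algebraic independence, and it gives the order types of the non-polynomial algebraic functions of such series.

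**Theorem D** (cf. Section 4.3). *Let $f_1,\dots,f_n\in\mathbf M_2$, and suppose that $1,f_1,\dots,f_n$ are linearly independent over $\mathbf M_1$. Then:*

1. *$f_1,\dots,f_n$ are algebraically independent over $\mathbf M_1$, hence over $\mathbf Q_p$;*
2. *every series algebraic over $\mathbf M_1(f_1,\dots,f_n)$ lies in $\mathbf M_1[f_1,\dots,f_n]$ or has order type $\omega^\omega$.*

*The hypothesis holds for any finite set of the series $\sigma_\ell=\sum_{i\ge1}p^{-1/\ell^i}$, with $\ell$ prime.*

### 1.4. Organization of the paper

Section 2 expresses order types through derived sets and proves the upper bound for roots. Section 3 constructs derivations and uses them to prove the product formula. Theorems A–D are deduced in Section 4.

## 2. Preliminaries

### 2.1. Hahn series and carrying

For a commutative ring $\Lambda$, let $\Lambda((t^{\mathbf R}))$ be the ring of sums $a=\sum a_xt^x$ with well-ordered support. Put $\mathcal H=W((t^{\mathbf R}))$. By its construction in [Poo93], $\mathbf L$ is the quotient of $\mathcal H$ by the ideal
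$$\mathcal N=\Big\{a:\ \sum_{n\in\mathbf Z}a_{x+n}p^n=0\text{ for all }x\in\mathbf R\Big\}.$$
Let $\theta\colon\mathcal H\to\mathbf L$ be the quotient map. The digits of $\theta(a)$ along $x+\mathbf Z$ are the Teichmüller digits of $\sum_na_{x+n}p^n$. Each $f\in\mathbf L$ has the lift $\tilde f=\sum[f_x]t^x$, with the same support.

**Lemma 2.1.** *Let $a\in\mathcal H$.*

1. *$\operatorname{Supp}\theta(a)\subseteq\operatorname{Supp}(a)+\mathbf Z_{\ge0}$.*
2. *If $x\notin\operatorname{Supp}(a)+\mathbf Z_{\ge1}$, the digit of $\theta(a)$ at $x$ is $a_x\bmod p$.*
3. *$\mathcal N=(t-p)\mathcal H$.*

*Proof.* The first two assertions follow from the description of the digits. Clearly $t-p\in\mathcal N$. For $a\in\mathcal N$, put
$$b_x=\sum_{n\ge1}a_{x+n}p^{n-1}=-\sum_{n\le0}a_{x+n}p^{n-1}.$$
The first expression shows that $b_x\in W$. The second shows that $b=\sum b_xt^x$ is supported in $\operatorname{Supp}(a)+\mathbf Z_{\ge0}$. Since $b_{x-1}-pb_x=a_x$, we have $a=(t-p)b$. ∎

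In particular, $v(f-g)$ is the least exponent at which the digits of $f$ and $g$ differ.

### 2.2. Derived sets and order types

Let $S\subset\mathbf R$ be well-ordered. Its closure $S^{(0)}=\overline S$ is countable and well-ordered, and its limit points are approached only from the left. Let $S^{(\alpha+1)}$ be the set of limit points of $S^{(\alpha)}$, and take intersections at limit ordinals. These closed sets are eventually empty. For $x\in\overline S$, the **rank** $\operatorname{rk}_S(x)$ is the largest $\alpha$ with $x\in S^{(\alpha)}$. It depends only on $S$ near $x$, and all other points of $\overline S$ sufficiently close to $x$ have smaller rank. Transfinite induction gives
$$(S\cup T)^{(\alpha)}=S^{(\alpha)}\cup T^{(\alpha)},\qquad (S^{(\alpha)})^{(\beta)}=S^{(\alpha+\beta)},\qquad (S+\mathbf Z_{\ge0})^{(\alpha)}=S^{(\alpha)}+\mathbf Z_{\ge0}.\tag{2.1}$$
The last equality uses that the union of the translates is locally finite.

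**Lemma 2.2.** *If $S$ is bounded, then $S^{(\alpha)}=\varnothing$ if and only if $\operatorname{ot}(S)<\omega^\alpha$.*

*Proof.* We may assume $\alpha\ge1$ and $S\neq\varnothing$. The compact set $\overline S$ is order-isomorphic and homeomorphic to an ordinal interval $[0,\xi]$. The $\alpha$-th derived set of this interval consists of its nonzero multiples of $\omega^\alpha$, so it is empty exactly when $\xi<\omega^\alpha$. The map $x\mapsto\operatorname{ot}(S\cap(-\infty,x])$ is strictly increasing on $\overline S$. Hence $\xi\le\operatorname{ot}(S)\le\xi+1$, and the claim follows. ∎

**Lemma 2.3.** *Let $S,T$ be well-ordered and let $z\in\mathbf R$. There are only finitely many pairs $(x_i,y_i)\in\overline S\times\overline T$ with sum $z$. Moreover:*

1. *for each $\eta>0$, every pair in $\overline S\times\overline T$ whose sum is close enough to $z$ lies in one of the boxes $(x_i-\eta,x_i]\times(y_i-\eta,y_i]$;*
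2. *$\overline{S+T}=\overline S+\overline T$, and for $z$ in this set,*
$$\operatorname{rk}_{S+T}(z)\le\max_i\big(\operatorname{rk}_S(x_i)\oplus\operatorname{rk}_T(y_i)\big).$$

*Proof.* Every sequence in $\overline S\times\overline T$ has a subsequence that is nondecreasing in both coordinates. This proves the finiteness. If the sums tend to $z$, such a subsequence converges from below to some $(x_i,y_i)$. This proves (1), and also that $\overline S+\overline T$ is closed.

Let $\phi(z)$ be the maximum in (2). Take $\eta$ so small that ranks on $(x_i-\eta,x_i)$ and $(y_i-\eta,y_i)$ are smaller than those at $x_i$ and $y_i$ respectively. By (1), we have $\phi(z')<\phi(z)$ for all $z'\ne z$ in $\overline S+\overline T$ near $z$. By induction on $\phi(z)$, these points have rank less than $\phi(z)$. So $z$ has rank at most $\phi(z)$. ∎

### 2.3. Heights and an upper bound for roots

By Lemma 2.2,
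$$f\in\mathbf M_\alpha\iff\operatorname{Supp}(f)^{(\alpha)}=\varnothing .$$
The **height** $\mathbf h(f)$ is the least such $\alpha$. If $\mathbf h(f)$ is a limit ordinal, then $\operatorname{ot}(f)\ge\omega^\alpha$ for all $\alpha<\mathbf h(f)$. In that case $\operatorname{ot}(f)=\omega^{\mathbf h(f)}$ and the support is unbounded.

**Lemma 2.4.** *Each $\mathbf M_\alpha$ is a closed $\mathbf Q_p$-subspace of $\mathbf L$, and each $\mathbf M_{\omega^j}$ is a field. If $\alpha,\beta$ are multiples of $\omega^j$, then*
$$\mathbf M_{\alpha+\omega^j}\,\mathbf M_{\beta+\omega^j}\subseteq\mathbf M_{(\alpha\oplus\beta)+\omega^j},\qquad\mathbf M_\alpha\,\mathbf M_{\beta+\omega^j}\subseteq\mathbf M_{\alpha\oplus\beta}.\tag{2.2}$$

*Proof.* Lemma 2.1(1) and (2.1) show that $\mathbf M_\alpha$ is an additive group. It is closed because membership depends only on truncations.

Let $\lfloor\xi\rfloor$ be the largest multiple of $\omega^j$ not exceeding $\xi$. Then $\lfloor\xi\oplus\xi'\rfloor=\lfloor\xi\rfloor\oplus\lfloor\xi'\rfloor$. The condition $\xi<\alpha+\omega^j$ means $\lfloor\xi\rfloor\le\alpha$, and $\xi<\alpha$ means $\lfloor\xi\rfloor<\alpha$. So (2.2) follows from Lemmas 2.1(1) and 2.3(2).

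The second inclusion with $j=\beta=0$ gives stability under $\mathbf Q_p\subset\mathbf M_1$. The first with $\alpha=\beta=0$ shows that $\mathbf M_{\omega^j}$ is a ring. A nonzero element of this ring has the form $[c]p^x(1-u)$ with $v(u)>0$, and the geometric series inverts it. ∎

For $e=1$, the following proposition contains Kedlaya's bound. As in [Ked01], we pass to characteristic $p$.

**Proposition 2.5.** *For $e\ge1$, the field $E=\mathbf M_{\omega^e}$ is algebraically closed.*

*Proof.* Let $E^\flat\subset k((t^{\mathbf R}))$ be defined by the same condition on supports. As in Lemma 2.4, it is a complete field. It is perfect, since Frobenius rescales supports. By Lemma 2.1(2), reading the digits in $[0,1)$ gives a ring isomorphism $\mathcal O_E/p\simeq\mathcal O_{E^\flat}/t$. Thus $E$ is a perfectoid field with tilt $E^\flat$. A perfectoid field with algebraically closed tilt is algebraically closed [Sch12, Proposition 3.8], so it suffices to treat $E^\flat$.

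The field $E^\flat$ is henselian, with algebraically closed residue field and divisible value group. Its absolute Galois group is therefore pro-$p$. It remains to solve $X^p-X=a$ in $E^\flat$ for each $a\in E^\flat$.

Split $a=a_-+a_0+a_+$ according to the sign of the exponents. For $a_0$ there is a solution in $k$. For $a_+$ the convergent series $-\sum_{i\ge0}a_+^{p^i}$ is a solution. For $a_-$ take the formal sum $b=\sum_{i\ge1}a_-^{1/p^i}$. For each $\eta>0$, only finitely many summands have an exponent below $-\eta$. Hence $b$ is a Hahn series, and $b^p-b=a_-$.

Since $\omega^e$ is a limit ordinal, compactness gives $\alpha<\omega^e$ with $\operatorname{Supp}(a_-)^{(\alpha)}=\varnothing$. Then $\operatorname{Supp}(b)^{(\alpha)}\subseteq\{0\}$, so $b\in E^\flat$. ∎

## 3. Derivations and the product formula

This section is devoted to the following statement.

**Proposition 3.1.** *Let $\alpha,\beta$ be multiples of $\omega^j$. If $f\in\mathbf M_{\alpha+\omega^j}\setminus\mathbf M_\alpha$ and $g\in\mathbf M_{\beta+\omega^j}\setminus\mathbf M_\beta$, then*
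$$fg\in\mathbf M_{(\alpha\oplus\beta)+\omega^j}\setminus\mathbf M_{\alpha\oplus\beta}.$$

**Remark 3.2.** The cases $j>0$ are needed because the ranks in the support of a root may have no maximum. For each $e$ we construct operators on $\mathbf L$ that remove an initial summand $\omega^e$ from the height and satisfy the Leibniz rule up to lower terms. They come from linear forms on germs. Section 3.1 provides the lemma that ensures there are enough such forms, and Section 3.2 constructs the operators. In Section 3.3 we induct on $\alpha\oplus\beta$.

In Sections 3.1 and 3.2 we fix an ordinal $e$ and put $\rho=\omega^e$.

### 3.1. Germs of rank $\rho$

A series $a$ is **small at $x$** if $x\notin\operatorname{Supp}(a)^{(\rho)}$. It is **small** if it is small at every point. By Lemma 2.3, products of small series are small.

The ring of **germs** over $\Lambda$ is the ring of series in $\Lambda((t^{\mathbf R}))$ supported in $(-\infty,0]$, modulo those supported in $(-\infty,-\eta]$ for some $\eta>0$. A germ $g$ has a constant term $g(0)$. Its **rank** is the rank of $0$ in the support of a representative, and is $-\infty$ if $g=0$. A germ is **small** if its rank is less than $\rho$.

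For a series $a$, let $a^{|z}$ be the germ of $t^{-z}a_{\le z}$. Applying Lemma 2.3(1) with disjoint boxes gives Berarducci's convolution formula, in which only finitely many terms are nonzero:
$$(ab)^{|z}=\sum_{x+y=z}a^{|x}\,b^{|y}.\tag{3.1}$$

**Lemma 3.3.** *Let $\Lambda=W/p^n$ with $n\ge1$. Let $u_1,\dots,u_r$ be small germs over $\Lambda$ with $u_i(0)=0$, and let $b_1,\dots,b_r$ be germs of rank less than $\rho\cdot2$. Then the rank of $\sum u_ib_i$ is different from $\rho$.*

For $e=0$ the germs $u_i$ vanish, so the lemma is only needed for infinite ranks.

*Proof.* **Step 1: a free module.** Let $V(\Lambda)$ be the module of germs of rank at most $\rho$ modulo small germs. Choose germs representing a basis of $V(k)$, and lift them to $\Lambda$ without changing their supports. We claim that the lifts form a basis of $V(\Lambda)$.

A nontrivial combination of the lifts is $p^ig$, where $i<n$ and $g$ is a combination that is nontrivial modulo $p$. Its support contains that of $g\bmod p$, so it is not small. This proves independence. Every germ of rank at most $\rho$ is the sum of a combination of the lifts, a small germ, and $p$ times a germ of rank at most $\rho$. Since $p$ is nilpotent, the lifts generate.

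**Step 2: sections.** Let $N\subseteq V(\Lambda)$ be spanned by countably many of these basis vectors. Call a linear map $s\colon N\to\Lambda((t^{\mathbf R}))$ a **section** if:

- it sends each of these basis vectors to a representative that is supported in $(-\infty,0]$ and is small away from $0$;
- for each $\eta>0$, all but finitely many of these representatives are supported in $(-\eta,0]$.

The union $Y$ of the supports of the representatives is then well-ordered, and $Y^{(\rho)}\subseteq\{0\}$.

For a small series $C=\sum c_zt^z$ with coefficients in $N$, put
$$\mu(C)=\sum_zt^zs(c_z).$$
This is a well-defined series supported in $\operatorname{Supp}(C)+Y$. The map $\mu$ is additive, and $\mu(uC)=u\mu(C)$ for small $u\in\Lambda((t^{\mathbf R}))$. By Lemma 2.3(2),
$$\mu(C)\text{ is small at every point outside }\overline{\operatorname{Supp}(C)}.\tag{3.2}$$
In particular, if all exponents of $C$ exceed $z$, then $\mu(C)$ is small at $z$, since a nonempty well-ordered set has a minimum.

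**Step 3: expanding the $b_i$.** Represent $u_i$ by a small series supported in $(-1,0)$. Represent $b_i$ by a series supported in $(-1,0]$ with $\operatorname{Supp}(b_i)^{(\rho\cdot 2)}=\varnothing$. The set $Z=\bigcup_i\operatorname{Supp}(b_i)^{(\rho)}$ is closed, countable and well-ordered, and $Z^{(\rho)}=\varnothing$. Choose numbers $\eta_z>0$ for $z\in Z$, only finitely many of which exceed any given positive number.

We construct a section and series $C_i=\sum_{z\in Z}c_{i,z}t^z$ by transfinite recursion on $z\in Z$, so that
$$b_i-\mu\big((C_i)_{\le z}\big)\text{ is small at }z.\tag{3.3}$$
Suppose this has been done below $z$, and put $d_i=b_i-\mu((C_i)_{<z})$. Then $d_i$ is small at each $x<z$. For $x\notin Z$ this follows from (3.2). For $x\in Z$ it follows from (3.3) at $x$, together with (3.2) for the terms with exponents in $(x,z)$.

Hence $d_i^{|z}$ has rank at most $\rho$. Let $c_{i,z}$ be its class in $V(\Lambda)$. The elements $c_{1,z},\dots,c_{r,z}$ involve finitely many basis vectors on which $s$ is not yet defined. Extend $s$ to these, using representatives that are supported in $(-\eta_z,0]$ and small away from $0$. Then (3.3) holds at $z$. By the choice of the $\eta_z$, the map $s$ is a section at every stage, including limit stages and the end of the recursion.

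By (3.2) and (3.3), each $b_i-\mu(C_i)$ is small everywhere.

**Step 4: conclusion.** Put $g=\sum u_ib_i$ and $C=\sum u_iC_i$. Then $g-\mu(C)$ is small, and $C$ is a small series supported in $(-\infty,0)$. Suppose that $g^{|0}$ has rank $\rho$, and choose $\eta>0$ such that $g$ is small at every point of $(-\eta,0)$.

Suppose $\operatorname{Supp}(C)$ meets $(-\eta,0)$. Let $z$ be the least point of the intersection, and let $c\neq0$ be its coefficient. The series $\mu(C_{<z})$ is supported in $(-\infty,-\eta]$, and $\mu(C_{>z})$ is small at $z$. So $g^{|z}$ differs from the germ of $s(c)$ by a small germ. It is therefore not small, contrary to the choice of $\eta$.

Thus $C$, and hence $\mu(C)$, is supported in $(-\infty,-\eta]$. But then $g$ is small at $0$, a contradiction. ∎

### 3.2. From germs to derivations

Let $\mathcal G$ be the ring of germs over $W$. Let $\mathcal I\subset\mathcal G$ be the $W$-submodule spanned by the small germs and by the products $ub$, where $u$ is small, $u(0)=0$, and $b$ has rank less than $\rho\cdot2$. For a $W$-linear form $\lambda\colon\mathcal G\to W$ vanishing on $\mathcal I$, put
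$$D_\lambda a=\sum_z\lambda(a^{|z})\,t^z\qquad(a\in\mathcal H).$$
Since $\lambda$ kills small germs,
$$\operatorname{Supp}(D_\lambda a)\subseteq\operatorname{Supp}(a)^{(\rho)}.\tag{3.4}$$
Thus $D_\lambda$ is a $W$-linear endomorphism of $\mathcal H$. It commutes with multiplication by $t$, so it descends to $\mathbf L$ by Lemma 2.1(3).

**Definition 3.4.** The maps $D_\lambda\colon\mathbf L\to\mathbf L$ are the **operators of level $e$**. We put $F_m=\mathbf M_{\rho(m+1)}$ for integers $m\ge0$, and $F_m=0$ for $m<0$.

By (2.2), we have $F_mF_n\subseteq F_{m+n}$.

**Lemma 3.5.** *Let $D$ be an operator of level $e$.*

1. *$D\mathbf M_{\rho+\gamma}\subseteq\mathbf M_\gamma$ for every $\gamma$. In particular, $DF_m\subseteq F_{m-1}$.*
2. *If $f\in F_m$ and $g\in F_n$, then $D(fg)-fDg-gDf\in F_{m+n-2}$.*

*Proof.* Assertion (1) follows from (3.4), (2.1) and Lemma 2.1(1).

For (2), write $D=D_\lambda$, $a=\tilde f$ and $b=\tilde g$, with supports $S$ and $T$. By (3.1), the coefficient of $t^z$ in $D(ab)-aDb-bDa$ is
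$$\sum_{x+y=z}\Big(\lambda(a^{|x}b^{|y})-a_x\lambda(b^{|y})-b_y\lambda(a^{|x})\Big).$$
By the definition of $\mathcal I$, a summand vanishes if one of its two germs is small and the other has rank less than $\rho\cdot2$. So the support of this series is contained in
$$\bigcup_{i=0}^2\big(S^{(\rho i)}+T^{(\rho(2-i))}\big).$$
The $i$-th set is empty unless $i\le m$ and $2-i\le n$. In that case, the ranks in its two summands are less than $\rho(m-i)+\rho$ and $\rho(n-2+i)+\rho$ respectively. By Lemma 2.3(2), its own ranks are less than $\rho(m+n-2)+\rho$. Applying $\theta$ proves (2). ∎

The next lemma is a converse to Lemma 3.5(1).

**Lemma 3.6.** *If $f\notin\mathbf M_{\rho+\gamma}$, then $Df\notin\mathbf M_\gamma$ for some operator $D$ of level $e$.*

*Proof.* Put $a=\tilde f$ and $Z=\operatorname{Supp}(f)^{(\rho)}$. By hypothesis $Z^{(\gamma)}\neq\varnothing$; let $z_*$ be its least element. Let $Z_0$ be the set of isolated points of $Z$. Let $Q$ be the quotient of $\mathcal G/\mathcal I$ by its torsion submodule.

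For $z\in Z_0$, the germ $a^{|z}$ has rank $\rho$. We claim that its class $q_z\in Q/pQ$ is nonzero. Otherwise $p^na^{|z}\in\mathcal I+p^{n+1}\mathcal G$ for some $n\geq0$. The nonzero coefficients of $a$ are units, so the reduction of $p^na^{|z}$ modulo $p^{n+1}$ still has rank $\rho$. Subtracting a small germ does not change this rank, and we contradict Lemma 3.3.

We next find a linear form $\bar\lambda\colon Q/pQ\to k$ such that
$$z_*\in T^{(\gamma)},\qquad\text{where }T=\{z\in Z_0:\bar\lambda(q_z)\ne0\}.\tag{3.5}$$
It suffices to define $\bar\lambda$ on the span of the $q_z$. Choose its values on a countable basis of this span independently and uniformly at random in $\{0,1\}$. We show, by induction on $\beta=\operatorname{rk}_Z(y)$, that for each $y\in Z$ there is an event of probability at least $1/2$ on which $y\in T^{(\beta)}$.

If $\beta=0$, this holds because $q_y\ne0$. If $\beta>0$, choose $y_i\to y$ in $Z$ with ranks $\beta_i<\beta$, such that each $\xi<\beta$ satisfies $\xi\le\beta_i$ for large $i$. With probability at least $1/2$, infinitely many of the events attached to the $y_i$ occur. In that case $y\in T^{(\xi+1)}$ for every $\xi<\beta$, so $y\in T^{(\beta)}$. Taking $y=z_*$ gives (3.5).

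Since $Q$ is torsion-free, lifts of a basis of $Q/pQ$ form a basis of $Q/p^nQ$ over $W/p^n$ for every $n$. As $W$ is complete, $\bar\lambda$ therefore lifts to a linear form $\lambda\colon Q\to W$. Put $D=D_\lambda$. The series $Da$ is supported in $Z$ and has unit coefficients on $T$. By Lemma 2.1(2),
$$T\subseteq\operatorname{Supp}(Df)\cup(Z+\mathbf Z_{\ge1}).$$
Taking derived sets gives $z_*\in\operatorname{Supp}(Df)^{(\gamma)}\cup(Z^{(\gamma)}+\mathbf Z_{\ge1})$. The minimality of $z_*$ excludes the second set. Hence $Df\notin\mathbf M_\gamma$. ∎

By Lemma 3.5, the operators of level $e$ induce derivations of degree $-1$ of the graded ring
$$G=\bigoplus_{m\ge0}F_m/F_{m-1},\qquad G_0=\mathbf M_\rho.$$
By Lemma 3.6, their common kernel in $G$ is $G_0$.

### 3.3. From derivations to interleavings

The lexicographic argument below is the classical one for shuffle algebras (cf. [Rad79]). It is also used in [WY26b, Section 3.4].

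*Proof of Proposition 3.1.* By (2.2), it suffices to show that $fg\notin\mathbf M_{\alpha\oplus\beta}$. We fix $j$ and induct on $\alpha\oplus\beta$. If $\alpha=\beta=0$, the claim is that $fg\ne0$, which is clear.

Otherwise, let $e\ge j$ be the leading exponent of $\alpha\oplus\beta$, and put $\rho=\omega^e$. Write
$$\alpha=\rho m+\alpha',\qquad\beta=\rho n+\beta',\qquad\alpha',\beta'<\rho,$$
with integers $m,n\ge0$. Then $\alpha'$ and $\beta'$ are multiples of $\omega^j$, and both $\alpha'+\omega^j$ and $\beta'+\omega^j$ are at most $\rho$. Hence $f\in F_m$ and $g\in F_n$.

For a word $\mathbf u$ in the operators of level $e$, let $D_{\mathbf u}$ be their composite. If $\mathbf u$ has length $m$, then $D_{\mathbf u}f\in\mathbf M_{\alpha'+\omega^j}$ by Lemma 3.5(1). For some such word, $D_{\mathbf u}f\notin\mathbf M_{\alpha'}$ by Lemma 3.6. The same statements hold for $g$, $n$ and $\beta'$. Fix a finite, totally ordered alphabet of operators containing the letters of one such word for $f$ and one for $g$. Over this alphabet, in the lexicographic order:

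- let $\mathbf u$ be the largest word of length $m$ with $D_{\mathbf u}f\notin\mathbf M_{\alpha'}$;
- let $\mathbf v$ be the largest word of length $n$ with $D_{\mathbf v}g\notin\mathbf M_{\beta'}$;
- let $\mathbf w$ be the largest interleaving of $\mathbf u$ and $\mathbf v$.

The Leibniz rule in $G$ gives an exact identity in $G_0=\mathbf M_\rho$:
$$D_{\mathbf w}(fg)=\sum_{I\sqcup J=\{1,\dots,m+n\},\ |I|=m}D_{\mathbf w|_I}f\cdot D_{\mathbf w|_J}g.$$
If $\mathbf w|_I>\mathbf u$ or $\mathbf w|_J>\mathbf v$, the corresponding term lies in $\mathbf M_{\alpha'\oplus\beta'}$ by (2.2). If $\mathbf w|_I\le\mathbf u$ and $\mathbf w|_J\le\mathbf v$, then both are equalities. Indeed, otherwise placing $\mathbf u$ on $I$ and $\mathbf v$ on $J$ would give an interleaving larger than $\mathbf w$. Therefore
$$D_{\mathbf w}(fg)\equiv c\cdot D_{\mathbf u}f\cdot D_{\mathbf v}g\pmod{\mathbf M_{\alpha'\oplus\beta'}}$$
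for a positive integer $c$.

By induction, $D_{\mathbf u}f\cdot D_{\mathbf v}g\notin\mathbf M_{\alpha'\oplus\beta'}$. Since $c$ is invertible in $\mathbf Q_p$, we get $D_{\mathbf w}(fg)\notin\mathbf M_{\alpha'\oplus\beta'}$. Finally, $\alpha\oplus\beta=\rho(m+n)+(\alpha'\oplus\beta')$, so Lemma 3.5(1) gives $fg\notin\mathbf M_{\alpha\oplus\beta}$. ∎

## 4. Main theorem and its application

For an ordinal $e$, we keep the notation $\rho$, $F_m$ and $G$, and put
$$A=\bigcup_mF_m=\{f\in\mathbf L:\operatorname{ot}(f)<\omega^{\omega^{e+1}}\}.$$
For nonzero $f\in A$, let $\deg f$ be the least $m$ with $f\in F_m$, and put $\deg0=-\infty$. Proposition 3.1 with $j=e$ says that
$$\deg(fg)=\deg f+\deg g.\tag{4.1}$$
In particular, $G$ is a domain. In Sections 4.1 and 4.2, $e$ is the leading exponent of $\delta$, so that $\omega^e\le\delta<\omega^{e+1}=\delta\omega$.

### 4.1. Exclusion of intermediate heights

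*Proof of Theorem A.* Write $P=\sum_{i=0}^na_iX^i$ with $a_n\ne0$. Proposition 2.5 gives $\mathbf h(f)\le\omega^{e+1}$. If equality holds, we are in the second alternative. It remains to rule out
$$\delta<\mathbf h(f)<\omega^{e+1}.$$

Suppose first that $\delta=\omega^em$. Then $f\in A$ has degree $d\ge m$, while $\deg a_i\le m-1$ for all $i$. By (4.1), $\deg(a_nf^n)\ge nd$. Every other term of $P(f)$ has degree at most $m-1+(n-1)d<nd$. Hence $P(f)\neq0$, a contradiction.

Now suppose that $P$ is monic. Write $\mathbf h(f)=\alpha+\omega^j$, where $j$ is the last exponent of the Cantor normal form and $\alpha$ is a multiple of $\omega^j$. Since $\omega^e<\mathbf h(f)<\omega^{e+1}$, we have $\alpha\ne0$. Let $\alpha_i$ be the natural sum of $i$ copies of $\alpha$.

As $a_{n-1}\in\mathbf M_\delta$, the series $f$ and $f+a_{n-1}$ have the same height. Both therefore lie in $\mathbf M_{\alpha+\omega^j}\setminus\mathbf M_\alpha$, and Proposition 3.1 gives
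$$f^n+a_{n-1}f^{n-1}=(f+a_{n-1})f^{n-1}\notin\mathbf M_{\alpha_n}.$$
For $i\le n-2$, we have $a_i\in\mathbf M_{\alpha+\omega^j}$, so (2.2) gives
$$a_if^i\in\mathbf M_{\alpha_{i+1}+\omega^j}\subseteq\mathbf M_{\alpha_n}.$$
The inclusion holds because $\alpha_{i+1}<\alpha_n$ and both are multiples of $\omega^j$. Again $P(f)\ne0$. ∎

### 4.2. Realization of the order types

*Proof of Theorem B.* Theorem A, applied with $\delta$ or $\delta^*$, and Proposition 2.5 exclude all ordinals not listed. We realize the listed ones inside $\mathbf L_p$.

For each $\alpha\ge1$, any dense subgroup of $\mathbf Q$ contains an unbounded set of order type $\omega^\alpha$. It also contains a set $Y\subset(-1,0)$ of order type $\omega^\alpha$ with supremum $0$. By Lemma 2.2, $Y^{(\alpha)}=\{0\}$.

*The ordinals up to $\omega^\delta$.* A series with unbounded support of order type $\omega^\delta$ lies in $\mathbf M_\delta$, as do its truncations. These series are roots of monic linear polynomials, and they realize $[0,\omega^\delta]$.

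*The ordinal $\omega^{\delta\omega}$, when $\delta>\rho$.* Take $Y$ as above with $\alpha=\rho$, and put $b=\sum_{y\in Y}p^y$. Then $b\in\mathbf M_{\rho+1}\subseteq\mathbf M_\delta$ and $\deg b=1$. By (4.1), a root of $X^2-b$ cannot lie in $A$. So it has order type $\omega^{\delta\omega}$.

*The ordinal $\omega^\omega$, when $\delta=1$.* We use the familiar $p$-adic form of Abhyankar's example. Let $f^p-f=p^{-1}$, so that $v(f)=-1/p$, and put $g_n=f-\sum_{i=1}^np^{-1/p^i}$. On elements of valuation at least $-1/p$, the $p$-th power map is additive modulo $\mathcal O_{\mathbf L}$. Hence
$$g_n^p-g_n\equiv p^{-1/p^n}\pmod{\mathcal O_{\mathbf L}},$$
and $v(g_n)=-1/p^{n+1}$. So $\operatorname{Supp}(f)$ contains every $-1/p^i$ with $i\geq1$. Thus $f\notin\mathbf M_1$, and Theorem A gives $\operatorname{ot}(f)=\omega^\omega$.

*The ordinals up to $\omega^{\delta^*}$, when $\delta<\delta^*$.* Here $e\ge1$, and $\alpha<\delta<\alpha+\rho=\delta^*$ for some $\alpha=\rho m$ with $m\ge1$. Choose $Y\subset\mathbf Z[1/2]\cap(-1,0)$ with $Y^{(\alpha)}=\{0\}$, and an unbounded $Z\subset\mathbf Z[1/3]$ of order type $\omega^\rho$. Put
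$$b=\sum_{y\in Y}p^y\in\mathbf M_\delta,\qquad c=\sum_{z\in Z}p^z\in\mathbf M_\rho.$$
The sums $y+z$ are pairwise distinct, because $\mathbf Z[1/2]\cap\mathbf Z[1/3]=\mathbf Z$. So $bc$ has support $Y+Z$. We have $(Y+Z)^{(\alpha)}\supseteq Z$, and $bc\in\mathbf M_{\alpha+\rho}$ by (2.2). Hence $bc$ has height $\delta^*$ and order type $\omega^{\delta^*}$. It is the root of $c^{-1}X-b$, whose coefficients lie in $\mathbf M_\delta$.

Every smaller ordinal is the order type of a truncation $f=(bc)_{<x}$. Write $f=b\,c_{\le x}+r$, where $r$ collects the terms with $z>x$ and $y+z<x$. These satisfy $y<x-\min(Z\cap(x,\infty))<0$, so $r\in\mathbf M_\alpha$ by Lemma 2.3(2). If $c_{\le x}=0$, then $f\in\mathbf M_\delta$. Otherwise put $u=1/c_{\le x}\in\mathbf M_\rho$. Then $f$ is the root of $uX-(b+ur)$, whose coefficients lie in $\mathbf M_\delta$ by (2.2). ∎

### 4.3. Polynomial structure and algebraic independence

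Fix $e$ and put $E=G_0=\mathbf M_{\omega^e}$. The next lemma adapts the classical argument on antiderivatives from differential algebra.

**Lemma 4.1.** *Let $R\subseteq G$ be a graded $E$-subalgebra stable under all operators of level $e$. If $x\in G_m$ is a root of a nonzero polynomial over $R$, then $x\in R$.*

*Proof.* We induct on $m$, the case $m=0$ being clear. Let $P\in R[X]$ be a nonzero polynomial of least degree $n$ with $P(x)=0$. For an operator $D$, let $P^D$ be obtained by applying $D$ to the coefficients. Then
$$P^D(x)+P'(x)\,Dx=0.$$
Since $G$ is a domain of characteristic zero, $P'(x)\ne0$ by minimality. Thus $Dx$ is algebraic over the fraction field of $R$, and $Dx\in R$ by induction.

Consider all polynomials over $R$ of degree at most $n$ that vanish at $x$. Their coefficients of $X^n$ form a nonzero ideal $\mathfrak a$ of $R$. If $P_1$ is such a polynomial, so is $P_1^D+(Dx)P_1'$. Hence $\mathfrak a$ is stable under every $D$. Applying Lemma 3.6 repeatedly to the top component of a nonzero element of $\mathfrak a$, we find a nonzero element of $E$ in $\mathfrak a$.

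We may therefore take $P=X^n+bX^{n-1}+\cdots$ to be monic. Now $P^D+(Dx)P'$ vanishes at $x$ and has degree less than $n$, so it is zero. Thus $D(b+nx)=0$ for every $D$. It follows that $b+nx\in E$, and $x\in R$. ∎

*Proof of Theorem C.* For $m\ge1$, let $R_m$ be the subalgebra of $G$ generated by $G_0,\dots,G_{m-1}$. Choose an $E$-basis $\mathcal X_m$ of a complement of $R_m\cap G_m$ in $G_m$. The union $\mathcal X$ of the $\mathcal X_m$ generates $G$.

For $x\in\mathcal X_m$, the graded algebra $R_m[\mathcal X_m\setminus\{x\}]$ does not contain $x$. It is stable under all operators, since they send its generators into $R_m$. By Lemma 4.1, $x$ is transcendental over it. Given a finite subset of $\mathcal X$, we apply this to an element of largest degree and induct on the size of the subset. This shows that $\mathcal X$ is algebraically independent over $E$.

Lift each element of $\mathcal X_m$ to $F_m$. The lifts generate $A$, by induction on the degree. They are algebraically independent, because the top weighted homogeneous part of a relation would be a relation in $G$. So $A$ is a polynomial ring over $E$.

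For the last assertion, take $e$ with $\delta\omega=\omega^{e+1}$. If $f\in\mathbf M_\delta$, then $f\in A$. Conversely, $A$ is integrally closed, so a root of the monic polynomial $P$ in the fraction field of $A$ lies in $A$. Such a root cannot satisfy the second alternative of Theorem A. ∎

*Proof of Theorem D.* Take $e=0$, so that $E=\mathbf M_1$ and $G_1=\mathbf M_2/\mathbf M_1$. By hypothesis, we may include $f_1,\dots,f_n$ among the polynomial generators of $A$ constructed above. This proves (1).

Let $f$ be algebraic over $E(f_1,\dots,f_n)$. Then $f\in\mathbf M_\omega$ by Proposition 2.5, so either $\operatorname{ot}(f)=\omega^\omega$ or $f\in A$. In the latter case $f$ is a polynomial in the generators. Being algebraic over $E(f_1,\dots,f_n)$, it involves no other generator. This proves (2).

Finally, each $\sigma_\ell$ lies in $\mathbf M_2$. Suppose that a finite sum $\sum c_\ell\sigma_\ell$ lies in $\mathbf M_1$, with $c_\ell\in\mathbf M_1$ not all zero. After scaling, we may assume that $\min v(c_\ell)=0$. Write $c_\ell=[r_\ell]+c'_\ell$ with $v(c'_\ell)>0$.

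By Lemmas 2.1(1) and 2.3(2), all limit points of $\operatorname{Supp}(c'_\ell\sigma_\ell)$ are positive. The same then holds for the support of
$$\sum[r_\ell]\sigma_\ell=\sum c_\ell\sigma_\ell-\sum c'_\ell\sigma_\ell.$$
However, the $\sigma_\ell$ have pairwise disjoint supports and some $r_\ell$ is nonzero. So this support accumulates at $0$, a contradiction. ∎
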